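\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dser}{\mathcal{D}_{\mathrm{ser}}}
\newcommand{\Dphys}{\mathcal{D}_{\mathrm{phys}}}
\newcommand{\mmax}{m_{\max}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Bananas and their spurious poles:\\ a domain of regularity for any loop and any masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The transformation of the $l$-loop banana integrals to an $\eps$-factorised form divides by Wronskians of Calabi--Yau periods, whose zeros produce spurious poles. We prove for any loop and arbitrary masses that there are no such zeros for $|p|>|m_1|+\dots+|m_{l+1}|$. The Taylor series of the transformation and of all letters therefore converge up to the threshold, which is optimal. For real masses we also exclude zeros on the physical sheet, including its cut, outside a small disc around $p^2=0$. For equal masses this disc is $|p^2/m^2|<(l+2)^2/79$. The proof uses an indefinite Hermitian form in Bessel moments, which is monotonic along suitable rays.
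\end{abstract}

\section{Introduction}

A change of basis can make a hard differential equation easy, but only where the change of basis exists. For Feynman integrals one looks for a basis in which the dimensional regularisation parameter $\eps$ factors out \cite{Henn}. Beyond polylogarithms the transformation to this basis divides by transcendental functions. It may therefore become singular at points where both the integral and its geometry are regular. We call these singularities spurious poles. They limit the convergence of series and obstruct integration paths. In this paper we show that for banana integrals a large and explicit part of kinematic space is free of them.

We start with a summary of what is known. At one loop the transformation is algebraic. At two and three loops with equal masses it is built from modular forms \cite{AW,PWW3}, whose zeros and poles can be located. From four loops onwards \cite{PWW4} this tool is missing. P\"ogel, Wang and Weinzierl \cite{PWW} gave an ansatz for the equal-mass family at any loop order and solved it in power series at five and six loops. Their ansatz involves the inverses of the holomorphic period, of the Jacobian of the mirror map and of the $Y$-invariants. Unequal masses have been treated at two and three loops \cite{BMW,DMPSS,PTWW}, and there are now general procedures \cite{GNTW,DMNSTW,MS,epscoll} and numerical tools \cite{CT}. In these procedures the new functions are defined by differential equations or by local expansions.

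Several all-loop results are close to our subject. Brunello et al.\ \cite{BFGMT} relate the family to Lauricella's system $F_C$ and find for equal masses a rational dlog system, which is not $\eps$-factorised. Vanhove \cite{Vanhove} gives convergent expansions of the integral itself. Maennel and Vanhove \cite{MV} prove for equal masses and $\eps=0$ that the local mirror map is univalent, and bound the associated radii of convergence. That map is an integral of the holomorphic period alone. In mirror symmetry the analogue of our transformation is the Birkhoff factorisation \cite{CG,Guest}, and Iritani \cite{Iritani} proved that it converges near the limit point. We know of no explicit domain of regularity for the $\eps$-factorised banana equation at $l\ge4$, even for equal masses.

We obtain two such domains for every $l$ and arbitrary masses. The first is the full domain of convergence of the periods, and it cannot be enlarged as a domain for Taylor series. The second reaches far below the threshold. For equal masses and up to six loops it surrounds all thresholds and pseudo-thresholds at $p^2\ne0$. We make no claim inside the remaining disc around $p^2=0$.

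The new ingredient is a non-vanishing theorem for the partial Wronskians of the periods. Only the full Wronskian is given by Abel's formula, as used for Bessel moments in ref.~\cite{Zhou}. Our proof is in the tradition of Hille's Green transform \cite{Hille} and of Potapov's $J$-contractive matrix functions \cite{Potapov}. The step from the Wronskians to the $\eps$-factorised form follows the known idea of Birkhoff factorisation. We give it in full because we need its denominators.

Section~\ref{s:def} fixes the notation and states the non-vanishing theorem, which is proved in section~\ref{s:form}. Section~\ref{s:method} derives the $\eps$-factorised equation and its regularity. Section~\ref{s:equal} applies this to the equal-mass ansatz, and section~\ref{s:ex} to four, five and six loops. We conclude in section~\ref{s:concl}. An appendix contains two elementary estimates.

\section{Definitions and conventions}\label{s:def}

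\subsection{The family of banana integrals}

Let $n=l+1\ge2$ and $D=2-2\eps$. We consider
\begin{equation}
I_{\nu_1\dots\nu_n}=e^{l\eps\gamma_E}\int\Big(\prod_{i=1}^n\frac{d^Dk_i}{i\pi^{D/2}}\Big)
\frac{i\pi^{D/2}\,\delta^D(p-\sum_i k_i)}{\prod_i(-k_i^2+m_i^2)^{\nu_i}} .
\end{equation}
From now on $p$ denotes a square root of $p^2$. We set
\begin{equation}
y_i=-\frac{m_i^2}{p^2},\qquad \theta_i=y_i\frac{\partial}{\partial y_i},\qquad
\vartheta=\sum_i\theta_i,\qquad \mu=\sum_i|m_i|,
\end{equation}
and $\hat I=(-p^2)^{1-\eps}\prod_i m_i^{2\eps}\,I_{1\dots1}$. The letters $A,S,T,U$ denote subsets of $\{1,\dots,n\}$, and $\theta_T=\prod_{i\in T}\theta_i$. Other products over a subset are written in the same way. All identities are understood order by order in $\eps$.

\subsection{The periods}

We use the graded ring
\begin{equation}
R={\mathbb C}[\eps,\rho_1,\dots,\rho_n]\,/\,\big(\rho_i^2-\eps\rho_i\big),\qquad \deg\eps=\deg\rho_i=1,
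\end{equation}
and its completion. A basis is given by the $\eps^a\rho_T$. We write $[E]_d$ for the component of degree $d$ of $E$, and $O_d$ for terms of degree at least $d$. The span of the basis elements of degree at most $d$ is $R_{\le d}$. With $\sigma=\sum_i\rho_i$, $y^\rho=\prod_iy_i^{\rho_i}$ and Pochhammer symbols $(a)_j$ we define
\begin{equation}\label{varpi}
\varpi=y^\rho\sum_{j\in{\mathbb N}_0^n}(-y)^j\,
\frac{(1+\sigma)_{|j|}\,(1+\sigma-\eps)_{|j|}}{\prod_i(1+\rho_i)_{j_i}(1+\rho_i-\eps)_{j_i}} .
\end{equation}
Its component $\varpi_0$ of degree zero is the holomorphic period. Comparing neighbouring coefficients gives Lauricella's system
\begin{equation}\label{FC}
\big[\theta_i(\theta_i-\eps)+y_i(\vartheta+1)(\vartheta+1-\eps)\big]\varpi=0,\qquad 1\le i\le n.
\end{equation}

Let $\varpi_A$ be the value of $\varpi$ at $\rho_i=\eps$ for $i\in A$ and $\rho_i=0$ otherwise. The known large-momentum expansion \cite{BBBS,BDFKN,BFGMT} reads in this notation
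\begin{equation}\label{expansion}
\eps^l\hat I=\sum_{A\ne\emptyset}C_{|A|}\,\varpi_A,\qquad
C_a=\eps^le^{l\eps\gamma_E}\,\frac{\Gamma(\eps)^{n-a}\,\Gamma(-\eps)^a\,\Gamma(1+(a-1)\eps)}{\Gamma(-a\eps)} .
\end{equation}
The constant $C_a$ comes from $n-a$ tadpoles and a massless banana with $a$ lines. It is regular at $\eps=0$.

\subsection{Singularities and regions}

The series in eq.~(\ref{varpi}) converges on
\begin{equation}
\Dser=\Big\{y\in{\mathbb C}^n:\ \sum_i\sqrt{|y_i|}<1\Big\},
\end{equation}
that is for $|p|>\mu$ with complex masses. The singular locus of eq.~(\ref{FC}) is given by $y_i=0$ and $p=\pm m_1\pm\dots\pm m_n$ \cite{HT}. Elsewhere the principal symbols have no common non-zero root, and each component of $\varpi$ can be continued along any path.

For positive masses with maximum $\mmax$ we define
\begin{equation}
\Dphys=\Big\{p:\ \mathrm{Im}\,p\ge0,\quad |p|^2\ge\frac{(\mu+\mmax)^2}{79},\quad p\ne\pm m_1\pm\dots\pm m_n\Big\}.
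\end{equation}
Functions are continued to this region from large $|p|$ through $\mathrm{Im}\,p>0$. This half-plane is the physical sheet, the $p^2$-plane cut along $p^2\ge0$. Positive and negative $p$ give the boundary values $p^2\pm i0$. A function is called holomorphic on $\Dphys$ if it is holomorphic in all the $y_i$ near each point.

\subsection{The Wronskians}

For $k\ge1$ and $|T|<k$ we put $r=k-1-|T|$ and define the operator of order $k-1$
\begin{equation}
D_{k,T}=(\vartheta+1)_{\lfloor r/2\rfloor}\,(\vartheta+1)_{\lceil r/2\rceil}\,\theta_T .
\end{equation}
The square matrix $\mathcal W_k$ and its determinant are given by
\begin{equation}
y^{-\rho}D_{k,T}\,\varpi\big|_{\eps=0}=\sum_{|U|<k}(\mathcal W_k)_{TU}\,\rho_U+O_k,
\qquad \Delta_k=\det\mathcal W_k .
\end{equation}
The entries are holomorphic on $\Dser$. At $y=0$ the matrix is triangular with non-zero diagonal, so $\Delta_k(0)\ne0$. For example, $\Delta_1=\varpi_0$ and $\Delta_2=\varpi_0^{n+1}\det(\theta_i\ln q_j)$. Here $\varpi_0\ln q_j$ is the coefficient of $\rho_j$ in $\varpi$, so that $y\mapsto q$ is the mirror map.

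\begin{theorem}\label{t:zero}
For every loop order and every $k\ge1$, the function $\Delta_k$ has no zeros in $\Dser$ and no zeros in $\Dphys$.
\end{theorem}

\section{A monotonic Hermitian form}\label{s:form}

In this section we prove theorem~\ref{t:zero}. We set $\eps=0$, so that $\rho_i^2=0$. We fix non-zero masses and assume that $\Delta_k$ vanishes at $p=p_0$. For a point of $\Dser$ we may rescale so that $p_0$ is real and $p_0>\mu$. There is then a linear form $\lambda\ne0$ on $R/\eps R$, vanishing in all degrees $\ge k$, with
\begin{equation}\label{assume}
\lambda(D_{k,T}\,\varpi)=0\quad\text{at } p=p_0\quad\text{for all } |T|<k .
\end{equation}
We will derive a contradiction.

\subsection{Bessel moments}

For each line we set
\begin{equation}
u_i(t)=\sum_{j\ge0}\frac{(m_it/2)^{2j+2\rho_i}}{(1+\rho_i)_j^2},\qquad v_i=\frac{u_i'}{m_i}.
\end{equation}
Then $v_i'=m_iu_i-v_i/t$, and the coefficients of $1$ and $\rho_i$ in $u_i$ are two independent solutions of the modified Bessel equation.

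Let $\eta\in\{0,1\}$ with $\eta\equiv r$ modulo $2$. For real $p>\mu$ we may integrate term by term with
$\int_0^\infty t^{z-1}K_\eta(pt)\,dt=2^{z-2}p^{-z}\,\Gamma(\frac{z-\eta}2)\Gamma(\frac{z+\eta}2)$. This gives
\begin{equation}\label{mellin}
\int_0^\infty t^{1+r}K_\eta(pt)\prod_iu_i\,dt
=c\,\frac{2^r}{p^{2+r}}\,(\vartheta+1)_{\lfloor r/2\rfloor}(\vartheta+1)_{\lceil r/2\rceil}\,\varpi .
\end{equation}
The constant $c=\Gamma(1+\sigma)^2\,y^{-\rho}\prod_i(m_i^2/p^2)^{\rho_i}$ is invertible in $R/\eps R$. We define a vector $w(t)\in{\mathbb C}^{2^n}$ by
\begin{equation}
w_T=\lambda\Big(c^{-1}\prod_{i\in T}v_i\prod_{i\notin T}u_i\Big).
\end{equation}
It is a non-trivial combination of tensor products of fundamental solutions, hence $w\ne0$. It satisfies
\begin{equation}\label{wode}
w_T'=(Xw)_T-\frac{|T|}{t}\,w_T,\qquad (Xw)_T=\sum_im_i\,w_{T\triangle\{i\}},
\end{equation}
where $T\triangle\{i\}$ is $T$ with $i$ added or removed. For positive masses $X$ is real and symmetric, with eigenvalues $\pm m_1\pm\dots\pm m_n$.

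For small $t$ we have $v_i=2\rho_i/(m_it)+O(t\ln t)$. Each factor $1/t$ comes with a factor $\rho_i$, and $\lambda$ vanishes on products of $k$ of these. Therefore
\begin{equation}\label{smallt}
w=O\big(t^{1-k}|\ln t|^n\big).
\end{equation}

Let $g_0=K_0(pt)$ and $g_1=-K_1(pt)$, so that $\partial_tg_\eta=p\,g_{1-\eta}-\eta\, g_\eta/t$. For every $T$ we take $\eta_T\in\{0,1\}$ with $\eta_T\equiv k+1-|T|$ modulo $2$, and define
\begin{equation}
\Phi_T=\int_0^\infty t^k\,g_{\eta_T}w_T\,dt,\qquad
\xi_T=\int_0^\infty t^{k+1}g_{1-\eta_T}w_T\,dt .
\end{equation}
By eq.~(\ref{smallt}) these integrals converge for $p>\mu$. We differentiate $\Phi_T$ in $p$, and we integrate $\partial_t(t^{k+1}g_{\eta_T}w_T)$ using eq.~(\ref{wode}). The boundary terms vanish, and we obtain
\begin{equation}\label{system}
\frac{d\Phi_T}{dp}=\xi_T-\frac{\eta_T}{p}\,\Phi_T,\qquad (p+X)\,\xi=H\Phi,\qquad H_T=|T|+\eta_T-k-1,
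\end{equation}
with a diagonal matrix $H$. For positive masses this system continues $\Phi$ and $\xi$ to $\Dphys$. The signs of $H$ are essential:
\begin{equation}\label{signs}
H_T<0\ \text{ for }|T|<k,\qquad H_T=0\ \text{ for }|T|\in\{k,k+1\},\qquad H_T>0\ \text{ for }|T|>k+1 .
\end{equation}

We need three further properties.
\begin{enumerate}
\item[(a)] At $p_0$ we have $\Phi_T=0$ for all $|T|<k$. Indeed, $v_i=2\theta_iu_i/(m_it)$, where $\theta_i$ acts on the mass at fixed $p$. Eq.~(\ref{mellin}) then gives
$\Phi_T=\pm2^{k-1}p^{-2-r}m_T^{-1}\lambda(D_{k,T}\varpi)$, and we use eq.~(\ref{assume}).
\item[(b)] We have $\Phi=O(|p|^{-2}\ln^n|p|)$ as $p\to\infty$ in the closed upper half-plane. Indeed, termwise integration turns $t^a\ln^bt$ into $p^{-k-1-a}$ times a polynomial of degree $b$ in $\ln p$. Here $a\ge1-k$, and the resulting series converges for $|p|>\mu$.
\item[(c)] The vector $\xi$ is not identically zero. The leading term at $t=0$ of a non-zero $w_T$ gives a non-zero leading term of $\xi_T$ at $p=\infty$.
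\end{enumerate}

\subsection{The form}

Let $p(s)$, $s\ge s_0$, be a ray from $p_0$ to infinity along which $|p|$ increases. We put $\kappa=|p/p_0|^{1/3}\ge1$ and introduce the diagonal matrix
\begin{equation}
V_T=1,\ \kappa,\ \kappa^2,\ \kappa^3\qquad\text{for}\qquad |T|<k,\ \ |T|=k,\ \ |T|=k+1,\ \ |T|>k+1,
\end{equation}
respectively. The Hermitian form is
\begin{equation}
h=\sum_TV_T^2\,H_T\,|\Phi_T|^2 .
\end{equation}
A dot denotes $d/ds$, and $\gamma=\mathrm{Re}(\dot p/p)\ge0$. The derivative of $\kappa^6$ is $2\gamma\kappa^6$. Eqs.~(\ref{system}) and (\ref{signs}) give
\begin{align}
\dot h={}&2\,\mathrm{Re}\Big(\dot p\sum_TV_T^2\,\overline{H_T\Phi_T}\;\xi_T\Big)\nonumber\\
&+2\gamma\sum_{|T|<k}\eta_T\,|H_T|\,|\Phi_T|^2
+2\gamma\kappa^6\sum_{|T|>k+1}(1-\eta_T)\,H_T\,|\Phi_T|^2 .
\end{align}
The second line is non-negative. This is the purpose of the weight $\kappa^3$. In the first line we substitute $H\Phi=(p+X)\xi$. With $\zeta=V\xi$, $X_V=VXV^{-1}$ and the scalar product $\langle a,b\rangle=\sum_T\bar a_Tb_T$ we find
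\begin{equation}\label{hdot}
\dot h\ \ge\ 2\,\mathrm{Re}\big(\dot p\,\langle(p+X_V)\zeta,\zeta\rangle\big).
\end{equation}

Suppose that the right-hand side is positive definite in $\zeta$ for all $s>s_0$. Then $h$ is non-decreasing. By (a) and eq.~(\ref{signs}) it starts at a value $h\ge0$. By (b) it tends to zero, since $\kappa^6=|p/p_0|^2$. Hence $h$ vanishes along the ray, and so does $\xi$. As $\xi$ is analytic, this contradicts (c). It remains to find a suitable ray in each region.

\subsection{Complex masses}

For a point of $\Dser$ we take $p=s\ge p_0>\mu$. The matrix $X$ changes $|T|$ by one. The entries of $X_V$ are therefore bounded in modulus by $\kappa$ times those of the matrix $X$ built from the $|m_i|$, which has norm $\mu$. Thus
\begin{equation}
\|X_V\|\le\kappa\mu\le\kappa^3\mu=\frac{\mu}{p_0}\,p<p ,
\end{equation}
and the right-hand side of eq.~(\ref{hdot}) is positive definite.

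This shows that the zeros of $\Delta_k$ in $\Dser$ lie in the hyperplanes $y_i=0$. A non-empty zero set has pure codimension one. It would contain the whole intersection of $\Dser$ with one of these hyperplanes, and in particular the origin. Since $\Delta_k(0)\ne0$, there are no zeros in $\Dser$.

\subsection{The physical sheet}

For $p_0\in\Dphys$ we take the vertical ray $p=\mathrm{Re}\,p_0+is$ with $s\ge s_0=\mathrm{Im}\,p_0$. Now $\dot p=i$ and $X_V$ is real. The symmetric part of $X_V$ drops out of eq.~(\ref{hdot}), so the size of $X$ itself is no longer an obstacle.

Let $X_j$ be the part of $X$ that maps the components with $|T|=j$ to those with $|T|=j+1$, and let $B=X_{k-1}+X_k+X_{k+1}$. The antisymmetric part of $X_V$ is $\frac12(\kappa-\kappa^{-1})(B-B^{\mathsf T})$. We obtain
\begin{equation}
\dot h\ \ge\ \big(2s-(\kappa-\kappa^{-1})\,\|B-B^{\mathsf T}\|\big)\,|\zeta|^2 .
\end{equation}
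In appendix~\ref{s:app} we show that
\begin{equation}\label{estimates}
\|B-B^{\mathsf T}\|\le(\mu+\mmax)\cos\frac\pi5,\qquad (\kappa-\kappa^{-1})^2\le\frac{\kappa^6-1}{13}.
\end{equation}
Along the ray $\kappa^6-1=(s^2-s_0^2)/|p_0|^2\le s^2/|p_0|^2$. Hence
\begin{equation}
\dot h\ \ge\ s\Big(2-\frac{(\mu+\mmax)\cos\frac\pi5}{\sqrt{13}\,|p_0|}\Big)|\zeta|^2 .
\end{equation}
The bracket is positive on $\Dphys$, because $79\cos^2\frac\pi5=\frac{79}{8}(3+\sqrt5)<52$. This completes the proof of theorem~\ref{t:zero}.

\section{The method}\label{s:method}

We now restore $\eps$ and show that the $\Delta_k$ are the only denominators needed for an $\eps$-factorised form.

\subsection{The master integrals}

An operator has \emph{degree} at most $d$ if it is a sum of terms $f(y)\,\eps^a\theta_1^{b_1}\cdots\theta_n^{b_n}$ with $a+b_1+\dots+b_n\le d$.

\begin{lemma}\label{l:birkhoff}
(i) For every $F\in R_{\le d}$ there is a unique combination $P$ of the operators $\eps^aD_{d+1-a,T}$, $a+|T|\le d$, with $y^{-\rho}P\varpi=F+O_{d+1}$. Its coefficients are holomorphic on $\Dser$ and on $\Dphys$.

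(ii) If $P$ has degree at most $d$ and meromorphic coefficients, and $P\varpi=O_{d+1}$, then $P\varpi=0$.
\end{lemma}

\begin{proof}
(i) Expand $y^{-\rho}\eps^aD_{d+1-a,T}\varpi$ in the basis $\eps^b\rho_U$, keeping $b+|U|\le d$. The coefficients form a square holomorphic matrix. Its entries vanish for $b<a$, and the block with $b=a$ is $\mathcal W_{d+1-a}$. The determinant is $\Delta_1\cdots\Delta_{d+1}$, which has no zeros by theorem~\ref{t:zero}.

(ii) Consider polynomials in the $\theta_i$ modulo the principal symbols $\theta_i^2+y_i\vartheta^2$ of eq.~(\ref{FC}). At $y=0$ the square-free monomials span each homogeneous part. This is a rank condition, so it also holds for generic $y$. By induction on the order, eq.~(\ref{FC}) therefore reduces any $P\varpi$ with $P$ of degree at most $d$ to a combination of the $\eps^a\theta_T\varpi$ with $a+|T|\le d$. Over the field of meromorphic functions these $P\varpi$ thus form a space of dimension at most $\dim R_{\le d}$. By (i), truncation after degree $d$ maps it onto a space of dimension $\dim R_{\le d}$. The truncation is therefore injective.
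\end{proof}

Let $P_S$ be the operator given by part (i) for $d=|S|$ and $F=\rho_S$. Since $y^\rho=1+O_1$, we have
\begin{equation}\label{ES}
E_S:=P_S\varpi=\rho_S+O_{|S|+1}.
\end{equation}
We define
\begin{equation}
M_S=\eps^{l-|S|}P_S\hat I=\eps^{-|S|}\sum_{A\ne\emptyset}C_{|A|}\,P_S\varpi_A .
\end{equation}
By eq.~(\ref{ES}) these functions have no poles in $\eps$. The first one is $M_\emptyset=\eps^l\hat I/\varpi_0$.

\subsection{The differential equation}

The letters are read off from the next component of $E_S$:
\begin{equation}\label{Omega}
d\,[E_S]_{|S|+1}=\sum_{|T|\le|S|+1}\Omega_{ST}\,\eps^{|S|+1-|T|}\rho_T,\qquad
\Omega_{ST}=0\ \text{ for }|T|>|S|+1 .
\end{equation}

\begin{theorem}\label{t:main}
For every loop order and arbitrary masses,
\begin{equation}
dM=\eps\,\Omega\,M,\qquad \Omega=\sum_i\Omega_i(y)\,d\ln y_i .
\end{equation}
The matrices $\Omega_i$ and the coefficients of the $P_S$ are holomorphic on $\Dser$ and on $\Dphys$. Conversely, if $P$ has holomorphic coefficients on one of these regions, then $\eps^lP\hat I$ is a combination of the $M_S$ whose coefficients are holomorphic there and polynomial in $\eps$.
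\end{theorem}

\begin{proof}
By eqs.~(\ref{ES}) and (\ref{Omega}),
\begin{equation}
dE_S-\sum_T\Omega_{ST}\,\eps^{|S|+1-|T|}E_T=O_{|S|+2}.
\end{equation}
Each component of the left-hand side is an operator of degree at most $|S|+1$ applied to $\varpi$. It vanishes by part (ii) of the lemma. Eq.~(\ref{expansion}) turns this into the equation for $M$.

The function $G_S=y^{-\rho}E_S$ is holomorphic on both regions by part (i), and
\begin{equation}
[E_S]_{|S|+1}=[G_S]_{|S|+1}+\rho_S\sum_i\rho_i\ln y_i .
\end{equation}
Hence the $\Omega_i$ are holomorphic.

Finally, let $P$ have degree at most $d$. The $\eps^aG_T$ with $a+|T|\le d$, truncated after degree $d$, form a holomorphic unitriangular basis of $R_{\le d}$. We expand the truncation of $y^{-\rho}P\varpi$ in this basis. By part (ii) the expansion holds without truncation.
\end{proof}

The last statement covers all $I_{\nu_1\dots\nu_n}$ with positive indices, as they are mass derivatives of $I_{1\dots1}$.

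There are $2^n$ functions $M_S$, while the family has $2^n-1$ master integrals. The relation between them has constant coefficients. To see this we use the following result of ref.~\cite{BFGMT}. With $x_0=p^2$, $x_i=m_i^2$ and $\eps\notin{\mathbb Z}$, the operator $\sum_{i=0}^n\prod_{j\ne i}\partial/\partial x_j$ annihilates $(-p^2)^{\eps-1}\prod_im_i^{-2\eps}\varpi_A$ if and only if $A\ne\emptyset$. This provides an operator $P$ of degree at most $n$ for which $P\varpi$ is a non-zero multiple of $\prod_i(\rho_i-\eps)$. By part (ii) of the lemma, $P\varpi=\chi(y)\sum_S(-\eps)^{n-|S|}E_S$ with $\chi\not\equiv0$. Therefore
\begin{equation}
\sum_S(-1)^{|S|}M_S=0,
\end{equation}
and one may drop $M_{\{1,\dots,n\}}$ without affecting theorem~\ref{t:main}.

\subsection{The boundary values and the domain of convergence}

At $y=0$ the function $G_S$ is obtained from $P_S$ by the substitution $\theta_i\to\rho_i$. It lies in $R_{\le|S|}$ and is thus equal to $\rho_S$. Up to positive powers of the $y_i$ this gives
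\begin{equation}
M_S\big|_{y\to0}=\sum_{A\supseteq S,\ A\ne\emptyset}C_{|A|}\prod_{i\in A}y_i^{\eps}.
\end{equation}
Each order in $\eps$ is now an iterated integral of the letters. By theorem~\ref{t:main} the path may be any path in $\Dser$ or $\Dphys$ that starts at the boundary point and then avoids $y_i=0$.

Since $\Dser$ is a union of polydiscs centred at the origin, the Taylor series of the $\Omega_i$ and of the coefficients of the $P_S$ converge on all of it. This common domain is optimal. For positive masses we have
\begin{equation}
\varpi_0=\int_{[0,2\pi]^n}\frac{d^n\phi}{(2\pi)^n}\,
\Big(1-\frac{|\sum_jm_je^{i\phi_j}|^2}{p^2}\Big)^{-1}.
\end{equation}
Up to a factor $p^2$ this is the Stieltjes transform of a measure without atoms, whose support ends at $\mu^2$. By Stieltjes inversion it is not meromorphic at $p^2=\mu^2$. A domain of convergence larger than $\Dser$ would contain such a threshold point. The domain of convergence of $P_\emptyset=1/\varpi_0$ is therefore exactly $\Dser$.

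\section{The equal-mass case}\label{s:equal}

We now show that the functions of ref.~\cite{PWW} share this regularity. We set $m_i=1$, $x=p^2$ and $y=-1/x$, so that $\vartheta=y\,d/dy$. The two regions become
\begin{equation}\label{eqregions}
|y|<\frac1{(l+1)^2}\qquad\text{and}\qquad |x|\ge\frac{(l+2)^2}{79}\ \text{ on the physical sheet, }\ x\notin S^{(l)} .
\end{equation}
Here $S^{(l)}$ is the set of non-zero numbers $(l+1-2j)^2$ with $0\le j\le l+1$.

\subsection{The Picard--Fuchs operator and its Wronskians}

We take from ref.~\cite{PWW} the Picard--Fuchs equation
\begin{equation}\label{PF}
L\,I_{1\dots1}=\frac{(-1)^l(l+1)!\;y}{\prod_{a\in S^{(l)}}(1+ay)}\,M_0,\qquad M_0=\eps^lI_{1\dots10}.
\end{equation}
The operator $L=\vartheta^l+\dots$ has order $l$ and is rational in $y$ and polynomial in $\eps$. The tadpole $M_0$ is constant.

The series $\varphi=y^{1-\eps}\varpi(y,\dots,y)$ is symmetric in the $\rho_i$, so it can be written in terms of $\eps$ and $\sigma$. Its value $\varphi_a$ at $\sigma=a\eps$ behaves as $y^{1+(a-1)\eps}$. Comparing exponents in eqs.~(\ref{expansion}) and (\ref{PF}) shows that $L\varphi_a=0$ for $2\le a\le n$. Thus $L\varphi=0$ in the ring
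\begin{equation}
R'={\mathbb C}[[\eps,\sigma]]\Big/\prod_{a=2}^n(\sigma-a\eps).
\end{equation}
At $\eps=0$ the coefficients $f_0,\dots,f_{l-1}$ of $1,\sigma,\dots,\sigma^{l-1}$ in $\varphi$ form a Frobenius basis. We set $W_0=1$ and $W_k=\det(\vartheta^if_j)_{0\le i,j<k}$ for $k\le l$. The function $W_k/y^k$ is holomorphic at $y=0$ with value $1$.

Let $e_j=\sum_{|T|=j}\theta_T$. On the diagonal $y_i=y$, eq.~(\ref{FC}) implies
\begin{equation}\label{rec}
(j+1)\,e_{j+1}\varpi=(\vartheta-j\eps)\,e_j\varpi+(n-j+1)\,y\,(\vartheta+1)(\vartheta+1-\eps)\,e_{j-1}\varpi .
\end{equation}
So $e_j$ acts there as an operator in $\vartheta$ and $\eps$ of degree at most $j$. This has two consequences.

First, $W_k/y^k$ has no zeros in the regions (\ref{eqregions}). A zero would give a permutation-invariant form $\lambda\ne0$, vanishing in degrees $\ge k$, with $\lambda(\vartheta^i\varpi)=0$ for $i<k$ at $\eps=0$. For such a form $\lambda(\theta_T\varpi)=\binom{n}{|T|}^{-1}\lambda(e_{|T|}\varpi)$ on the diagonal. Eq.~(\ref{rec}) then implies eq.~(\ref{assume}), which theorem~\ref{t:zero} excludes.

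Secondly, $L$ has degree $l$. The case $j=n$ of eq.~(\ref{rec}) gives an operator of order and degree $l+2$ that annihilates all $\varphi_a$. It has $L$ as a right factor. The left factor has order two, and degrees add under multiplication.

\subsection{The ansatz}

The ansatz of ref.~\cite{PWW} is
\begin{equation}\label{ansatz}
M_1=\frac{\eps^l}{f_0}I_{1\dots1},\qquad
M_{j+1}=\frac1{Y_j}\Big[\frac J\eps\frac{dM_j}{dy}-\sum_{i=1}^jF_{ji}M_i\Big],\qquad 1\le j<l .
\end{equation}
In terms of the Wronskians, the structure series, the Jacobian and the $Y$-invariants are
\begin{equation}\label{alpha}
\alpha_j=\frac{W_j^2}{W_{j-1}W_{j+1}},\qquad J=y\,\alpha_1,\qquad Y_j=\frac{\alpha_1}{\alpha_j}.
\end{equation}
The $F_{ji}$ must be chosen such that the equation for $M_l$, computed from eq.~(\ref{PF}), is $\eps$-factorised too.

\begin{theorem}\label{t:equal}
For every $l\ge2$ the ansatz has a solution in power series in $y$. For every such solution, all entries of the matrix of the differential equation in $\vartheta$ are holomorphic in the regions (\ref{eqregions}). The same holds for the $F_{ji}$. The functions $f_0/y$, $J/y$ and $Y_j$ are holomorphic and have no zeros there.
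\end{theorem}

\begin{proof}
The last statement follows from eq.~(\ref{alpha}).

For $d\le l$, consider operators $P$ of degree at most $d$ and order less than $l$, and truncate $y^{\eps-\sigma}P\varphi\in R'$ after degree $d$. As in lemma~\ref{l:birkhoff}, this map is block triangular in powers of $\eps$. The determinants of its diagonal blocks are among $W_1,\dots,W_l$, so it is bijective. For $0\le j<l$ there is therefore a unique $P_j$ of degree at most $j$ with $P_j\varphi=\sigma^j+O_{j+1}$. The coefficients of $yP_j$ are holomorphic in both regions.

At $\eps=0$ the operator $P_j$ annihilates $f_0,\dots,f_{j-1}$ and maps $f_j$ to $1$. Its leading coefficient is thus $W_j/W_{j+1}$. We define holomorphic functions $a_{ji}$ by $\vartheta[P_j\varphi]_{j+1}=\sum_ia_{ji}\,\eps^{j+1-i}\sigma^i$, where $i\le\min(j+1,l-1)$. Injectivity gives the operator identity
\begin{equation}\label{opid}
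\vartheta P_j=\sum_ia_{ji}\,\eps^{j+1-i}P_i+\delta_{j,l-1}\,\frac{W_{l-1}}{W_l}\,L .
\end{equation}
For $j<l-1$ the leading coefficients show that $a_{j,j+1}=1/\alpha_{j+1}$. By eqs.~(\ref{PF}) and (\ref{opid}), the integrals $M_{j+1}=\eps^{l-j}P_jI_{1\dots1}$ solve the ansatz, with holomorphic entries.

Any other solution in power series is given by operators $P'_j$ of degree at most $j$. They satisfy eq.~(\ref{opid}) with other functions $a'_{ji}$. Then $G_j=y^{\eps-\sigma}P'_j\varphi$ is a power series in $y$, and
\begin{equation}
(\vartheta+\sigma-\eps)\,G_j=\sum_ia'_{ji}\,\eps^{j+1-i}G_i .
\end{equation}
Starting from $G_0(0)=1$, this shows that $G_j(0)$ is homogeneous of degree $j$. Let $\delta\ge0$ be the smallest integer with $G_j=O_{j-\delta}$ for all $j$. The equation gives $\vartheta[G_j]_{j-\delta}=0$, so these components equal their values at $y=0$. For $\delta>0$ they would all vanish, contrary to the choice of $\delta$. Hence $\delta=0$ and $P'_j\varphi=G_j(0)+O_{j+1}$. By injectivity, $P'_j$ is a combination of the $\eps^{j-i}P_i$ with constant coefficients. The two bases differ by a constant triangular matrix, which preserves holomorphy.
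\end{proof}

In particular the theorem applies to the self-dual solutions chosen in ref.~\cite{PWW}.

\section{Examples: 4, 5 and 6 loops}\label{s:ex}

For the equal-mass cases worked out in refs.~\cite{PWW4,PWW} the two regions are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$l$ & $S^{(l)}$ & series in $y$ converge for & no spurious poles for\\
\hline
$4$ & $\{1,9,25\}$ & $|x|>25$ & $|x|\ge36/79$\\
$5$ & $\{4,16,36\}$ & $|x|>36$ & $|x|\ge49/79$\\
$6$ & $\{1,9,25,49\}$ & $|x|>49$ & $|x|\ge64/79$\\
\hline
\end{tabular}
\end{center}
The last column refers to the physical sheet. In all three cases the excluded disc lies below the lowest pseudo-threshold in $S^{(l)}$. One may therefore integrate the $\eps$-factorised equation from $x=+\infty$ along the real axis past every point of $S^{(l)}$. The only detours are small semicircles around these points.

For any $l$, the functions $J/y$ and $Y_j$ are real on the interval
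\begin{equation}
-\frac1{(l+1)^2}<y\le\frac{79}{(l+2)^2},
\end{equation}
and they equal $1$ at $y=0$. By theorem~\ref{t:equal} they are positive on this interval. Hence the mirror map $y\mapsto q$ is strictly increasing there.

\section{Conclusions}\label{s:concl}

We proved that the $\eps$-factorised differential equation of the banana integrals has no spurious poles in two explicit regions, for any loop order and arbitrary masses. The first region is the optimal domain for Taylor series in the $y_i$. The second is the physical sheet with its cut, apart from the thresholds and a disc around $p^2=0$. For equal masses and large $l$ the radius of this disc is about $1/79$ of the threshold value.

Two questions remain open here. The first is whether the disc contains any spurious poles on the physical sheet. It enters our proof only through the term $\eta_T/p$ in eq.~(\ref{system}), and we do not claim that its radius is optimal. The second is the radius of convergence of the letters as series in $q$ rather than in $y$, which also depends on the inverse of the mirror map.

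\appendix
\section{Two estimates}\label{s:app}

We prove eq.~(\ref{estimates}). Let $m(T)=\sum_{i\in T}m_i$. For $|T|=j+1$ the Cauchy--Schwarz inequality gives
\begin{equation}
|(X_j\zeta)_T|^2\le m(T)\sum_{i\in T}m_i\,|\zeta_{T\setminus\{i\}}|^2 .
\end{equation}
We sum over $T$. The coefficient of $|\zeta_U|^2$ is then
\begin{equation}
\sum_{i\notin U}m_i\big(m(U)+m_i\big)\le\big(\mu-m(U)\big)\big(m(U)+\mmax\big)\le\frac{(\mu+\mmax)^2}{4}.
\end{equation}
Hence $\|X_j\|\le(\mu+\mmax)/2$. The matrix $B-B^{\mathsf T}$ connects at most four consecutive values of $|T|$. Its norm is bounded by the norm of the matrix of its block norms. The adjacency matrix of a path with four vertices has norm $2\cos\frac\pi5$, and the first estimate follows.

For the second estimate put $z=\kappa^2\ge1$. We must show that $13(z-1)^2\le z(z^3-1)$. This is trivial for $z=1$. Otherwise we divide by $z-1$, and the claim follows from
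\begin{equation}
z^3+z^2-12z+13=\Big(z-\frac{17}{10}\Big)^2\Big(z+\frac{22}{5}\Big)+\frac{7}{100}\,z+\frac{71}{250}>0 .
\end{equation}

\end{document}
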